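\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Her}{\mathscr{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lm}{in}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Isometries between matrix algebras]{Isometries between matrix algebras\\ up to quadratic size}
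\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq 3$. We prove that all linear isometries from $\M_n$ into $\M_k$ are norming compressions of direct sums of copies of the identity map, copies of the transpose, and a contraction, if and only if $k\leq 2n^2-1$. For unital isometries between spaces of hermitian matrices, the corresponding condition is $k\leq n^2+1$. Cheung, Li, and Poon had found the general form for $k\leq 2n-1$ and $k\leq 2n-2$, respectively. Our second result settles a question of Mori.
\end{abstract}

\maketitle

\section{Introduction}
We write $\M_n$ for the algebra of complex $n\times n$ matrices with the operator norm, and $\Her_n$ for its hermitian part. Inner products are linear in the first variable, and $a\cdot b=\sum_i a_ib_i$ denotes the bilinear pairing.

Kadison \cite{K} showed that a surjective linear isometry between unital C$^*$-algebras is a Jordan $^*$-isomorphism followed by multiplication by a unitary. Without surjectivity, there are structure theorems for commutative algebras (Holszty\'nski \cite{H}) and for complete isometries (Blecher and Hay \cite{BH}), and there are local results (Chu and Wong \cite{CW}). Recently, Mori \cite{M} described the isometries of finite corank between unital C$^*$-algebras. His description leaves an arbitrary isometry between finite-dimensional algebras undetermined. The basic case of this remaining problem is that of maps $\M_n\to\M_k$.

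\subsection{Linear isometries between matrix algebras}
This case was first studied by Cheung, Li, and Poon.

\begin{theorem}[Cheung, Li, and Poon \cite{CLP}]
If $k\leq 2n-1$, then every linear isometry $\M_n\to\M_k$ is of the form $X\mapsto U_1(X\oplus f(X))U_2$ or $X\mapsto U_1(X^t\oplus f(X))U_2$, where $U_1,U_2$ are unitary and $f$ is a linear contraction.
\end{theorem}

They obtained a similar result for unital isometries $\Her_n\to\Her_k$ with $k\leq 2n-2$. For larger $k$ they proposed a general form, which Mori \cite[Section 2]{M} disproved. His hermitian counterexamples belong to a wider class, which he called generalized CLP isometries. We recall this class and adapt it to full matrix algebras.

For integers $\alpha,\beta\geq0$, put $\pi(X)=(X\otimes I_\alpha)\oplus(X^t\otimes I_\beta)$. We call $\Phi\colon\M_n\to\M_k$ a \emph{generalized CLP isometry} if
\begin{equation}\label{form}
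\Phi(X)=V_1^*(\pi(X)\oplus f(X))V_2,
\end{equation}
where $f\colon\M_n\to\M_\zeta$ is a linear contraction and $V_1,V_2\colon\C^k\to\C^{n(\alpha+\beta)+\zeta}$ are isometries with the following property. For all unit vectors $x,y\in\C^n$, there is a nonzero $(\xi,\eta)\in\C^\alpha\oplus\C^\beta$ such that
\begin{equation}\label{N}
(x\otimes\xi)\oplus(\bar y\otimes\eta)\oplus0\in\ran V_1,\qquad
(y\otimes\xi)\oplus(\bar x\otimes\eta)\oplus0\in\ran V_2 .
\end{equation}
Such a map is indeed isometric. If $Xy=\lVert X\rVert x$, then $X^t\bar x=\lVert X\rVert\bar y$, so the norm is attained on the vectors in \eqref{N}. For maps $\Her_n\to\Her_k$, one requires that $V_1=V_2$, that $f$ be unital and positive, and that \eqref{N} hold for $x=y$. This is Mori's definition. He left open whether every unital isometry $\Her_n\to\Her_k$ is of this form \cite[Section 7]{M}.

\subsection{Main results of this paper}
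We determine exactly when this description is complete.

\begin{theorem}\label{main}
Let $k\geq n\geq3$. Every linear isometry $\M_n\to\M_k$ is a generalized CLP isometry if and only if $k\leq 2n^2-1$.
\end{theorem}

\begin{theorem}\label{mainsa}
Let $k\geq n\geq3$. Every unital linear isometry $\Her_n\to\Her_k$ is a generalized CLP isometry if and only if $k\leq n^2+1$.
\end{theorem}

Thus the general form of an isometry is now known in a range of dimensions that is quadratic in $n$, and the range cannot be enlarged. We do not treat $n=2$.

\subsection{Remarks on the main theorems}
A unital linear map $\Her_n\to\Her_k$ is isometric precisely when it is an order embedding \cite[Section 3.2]{M}. Hence Theorem \ref{mainsa} describes all unital linear matrix inequalities of size at most $n^2+1$ that define the positive semidefinite cone. Such inequalities of small size are studied in \cite{BDN}.

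Part of the structure survives for every $k$. By Proposition \ref{kernels}, each isometry has a norming compression which is a compression of $\pi$, provided that indefinite inner products are allowed on $\C^\alpha$ and $\C^\beta$. Example \ref{indef} shows that indefinite ones do occur. Along the way, we answer another question from \cite[Section 7]{M}: a unital isometry always satisfies $\sigma(X)\subset\sigma(\Phi(X))$ (Corollary \ref{spectrum}).

Our starting point is a family of norming vectors depending polynomially on $x$ and $y$. Polynomial families of kernel vectors of positive maps appear in the work of Woronowicz \cite{W}; see also \cite{HK}. We show that the obstructions to \eqref{form} are syzygies between certain spaces of polynomials, and we bound the size of spaces carrying such syzygies. For this we degenerate to Borel-fixed subspaces, as in the theory of generic initial ideals \cite[Chapter 15]{E}.

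\subsection{Structure of this paper}
Section \ref{secex} contains the examples proving the ``only if'' parts. Section \ref{secpre} constructs the indefinite model and collects facts on polynomials. The ``if'' parts of Theorems \ref{main} and \ref{mainsa} are proved in Sections \ref{secmain} and \ref{secsa}. We end with two questions.

\section{Examples of isometries}\label{secex}
From now on $n\geq3$. We speak of the \emph{full case} for isometries $\M_n\to\M_k$ and of the \emph{hermitian case} for unital isometries $\Her_n\to\Her_k$. The latter are positive, and we extend them complex linearly.

Let $\Sigma$ be the set of pairs $s=(x,y)$ of unit vectors in $\C^n$, with $x=y$ in the hermitian case. A \emph{norming pair} at $s$ is a pair $(u,v)$ with $\Phi(xy^*)v=u$ and $\Phi(xy^*)^*u=v$. Nonzero norming pairs exist because $\lVert\Phi(xy^*)\rVert=1$. In the hermitian case $u=v$, and we speak of norming vectors.

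Two of the examples use the Hilbert--Schmidt space $\E_0=\M_n\oplus\M_n$ with
\begin{equation}\label{model}
\pi(X)(P,Q)=(XP,QX).
\end{equation}
This is $\pi$ with $\alpha=\beta=n$, if we identify $z\otimes\xi$ with $z\xi^t$ in the first summand and $z\otimes\eta$ with $\eta z^t$ in the second. Put $e_0=(I,-I)/\sqrt{2n}$. The vectors $(xx^*,yy^*)$, with $x,y$ arbitrary unit vectors, span $e_0^\perp$. So do the vectors $\pi(X)(P,P)$.

\begin{lemma}\label{rigid}
Let $\Phi$ be a generalized CLP isometry. Suppose that, on a dense open set $\Sigma_0\subset\Sigma$, the norming pairs at $s$ are the multiples of a continuous nonzero pair $(u(s),v(s))$, and that
\begin{equation}\label{K}
\langle\Phi(X)v(s),u(s')\rangle=K_1(s,s')\,x'^*Xy+K_2(s,s')\,x^*Xy'
\end{equation}
with continuous $K_1,K_2$, where $s'=(x',y')$. Then $K_1,K_2$ are positive semidefinite kernels on $\Sigma_0$. If $K_1=x^*x'$ and $K_2=y'^*y$, then \eqref{form} can be chosen with $\pi$ as in \eqref{model} and
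\[
V_1u(s)=(xx^*,yy^*)\oplus0,\qquad V_2v(s)=(yx^*,yx^*)\oplus0 .
\]
\end{lemma}
\begin{proof}
The vectors in \eqref{N} are the images of a nonzero norming pair. So, for $s\in\Sigma_0$, we may take them to be $V_1u(s)$ and $V_2v(s)$, with continuous $\xi(s),\eta(s)$. Then \eqref{K} also holds with the kernels $\langle\xi(s),\xi(s')\rangle$ and $\langle\eta(s),\eta(s')\rangle$. The two functionals of $X$ on the right of \eqref{K} are independent for a dense set of $(s,s')$, so these kernels equal $K_1$ and $K_2$. In the last situation, $\bar x\mapsto\xi(s)$ and $y\mapsto\eta(s)$ extend to linear isometries defined on $\C^n$. We move the copies of $X$ and $X^t$ orthogonal to their ranges into $f$.
\end{proof}

\begin{example}\label{exfull}
We construct an isometry $\M_n\to\M_k$ that is not generalized CLP, for every $k\geq2n^2$.

Let $\omega$ be a primitive cube root of unity, and put $G_l(X)=\frac13\sum_{j=1}^3\omega^{-lj}X_{jj}$ for $l=0,1,2$. For $\lVert X\rVert\leq1$, write $a_l=|G_l(X)|$ and $d=1-a_0^2-a_1^2$. The nonnegative numbers $1-|X_{jj}|^2$, $j=1,2,3$, have mean $d-a_2^2$. Their first Fourier coefficient is $-(G_1\overline{G_0}+G_2\overline{G_1}+G_0\overline{G_2})$. Hence $a_2^2\leq d\leq 1$ and
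\[
a_0a_1\leq d+a_2(a_0+a_1)\leq(1+\sqrt2)\sqrt d,\quad\text{so}\quad a_0^2a_1^2\leq6d .
\]
Put $\sigma=1/6$ and $\gamma=\sqrt{1+\sigma^2}$. For $w\in\C^2$, define
\[
g(X,w)=\gamma(w_1G_0(X)+w_2G_1(X)),\qquad h(X,w)=\sigma(w_1G_0(X)-w_2G_1(X)).
\]
Since $(\gamma^2+\sigma^2)^2-1<1/6$, we have $(1-a_0^2)(1-a_1^2)\geq(\gamma^2+\sigma^2)^2a_0^2a_1^2$. Therefore
\begin{equation}\label{gh}
|g|^2-|h|^2\leq a_0^2|w_1|^2+a_1^2|w_2|^2+2(\gamma^2+\sigma^2)a_0a_1|w_1w_2|\leq\lVert w\rVert^2 .
\end{equation}

Define $Q_w\in\M_n$ by $\sqrt{2/n}\,\tr(XQ_w)=h(X,w)$, and put $T(P,w)=(P+Q_w,P-Q_w)\in\E_0$. Then $\langle\pi(X)T(P,w),e_0\rangle=h(X,w)$. Give $\M_n\oplus\C^2$ the Hilbert norm with square $\lVert T(P,w)\rVert^2+\lVert w\rVert^2$, and set
\[
\Phi(X)(P,w)=\pi(X)T(P,w)+(g(X,w)-h(X,w))e_0\in\E_0 .
\]
The square of the norm of this vector is $\lVert\pi(X)T(P,w)\rVert^2+|g|^2-|h|^2$. So $\Phi$ is a contraction by \eqref{gh}. If $Xy=x$ and $\lVert X\rVert=1$, then $\Phi(X)$ sends $v(s)=(yx^*,0)$ to $u(s)=(xx^*,yy^*)$. Thus $\Phi$ is an isometry. The two Hilbert spaces have dimensions $n^2+2$ and $2n^2$. Adding zero rows and columns, we regard $\Phi$ as a map into $\M_k$.

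For $X=xy^*$ we have $a_0,a_1\leq1/3$, so $|g|<\lVert w\rVert$ unless $w=0$. It follows that $(u(s),v(s))$ spans the norming pairs at $s$.

Suppose that $\Phi$ is generalized CLP, and take the representation from Lemma \ref{rigid}. Then $V_1e=e\oplus0$ for $e\perp e_0$, so $V_1e_0=\bar ce_0\oplus e'$ for some $c\in\C$ and $\lVert e'\rVert\leq1$. Write $V_2(0,w)=w'\oplus w''$. Pairing \eqref{form} with $e_0^\perp$ gives $\pi(X)(w'-T(0,w))\in\C e_0$ for all $X$. Taking $X$ of rank one, we get $w'=T(0,w)$, and hence $\lVert w''\rVert=\lVert w\rVert$. Pairing with $e_0$ now gives
\[
|g(X,w)-ch(X,w)|=|\langle f(X)w'',e'\rangle|\leq\lVert X\rVert\lVert w\rVert .
\]
For $X=I$, $w=(1,0)$, this says $|\gamma-c\sigma|\leq1$. For $X=\mathrm{diag}(\omega,\omega^2,1,\ldots,1)$, $w=(0,1)$, it says $|\gamma+c\sigma|\leq1$. These inequalities contradict $\gamma>1$.
\end{example}

\begin{example}\label{exsa}
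We construct a unital isometry $\Her_n\to\Her_k$ that is not generalized CLP, for every $k\geq n^2+2$.

For $w\in\C^2$, put $Q_w=\mathrm{diag}(0,0,w_1,\ldots,w_1)$ and $T(P,w)=(P+Q_w,P-Q_w)$. Put $\lambda_1=w_1$, $\lambda_2=w_2$, and $\lambda_i=w_1-w_2$ for $i\geq3$. For $X\in\Her_n$, consider the hermitian form
\[
\mathfrak q_X(P,w)=\langle\pi(X)T(P,w),T(P,w)\rangle+\sum_{i=1}^nX_{ii}\bigl(5|\lambda_i|^2-2|(Q_w)_{ii}|^2\bigr)
\]
on $\M_n\oplus\C^2$. The form $\mathfrak q_I=2\lVert P\rVert_2^2+5\sum_i|\lambda_i|^2$ is an inner product. Let $\Phi(X)$ be the operator representing $\mathfrak q_X$ with respect to it.

For a unit vector $z$, put $t_i=|z_i|^2$, $\tau=\sum_{i\geq3}t_i$ and $\ell=\sum_it_i|\lambda_i|^2$. The first term of $\mathfrak q_{zz^*}$ is at least $|z^*Pz+\tau w_1|^2+|z^*Pz-\tau w_1|^2\geq2\tau^2|w_1|^2$. Using $|w_1|^2\leq2|w_2|^2+2|w_1-w_2|^2$, we obtain
\[
\mathfrak q_{zz^*}\geq5\ell-2\tau(t_1+t_2)|w_1|^2\geq\ell .
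\]
So $\Phi$ is unital and positive. It is isometric because $\mathfrak q_X(xx^*,0)=2x^*Xx$.

A norming vector at $x$ is a common zero of the forms $\mathfrak q_{zz^*}$ with $z\perp x$. If $x$ is not a multiple of a basis vector, some such $z$ has no zero coordinate. This forces $w=0$, and then $P\in\C xx^*$. For $k>n^2+2$, add the direct summand $(\tr X/n)I$, which creates no new norming vectors.

Suppose that $\Phi$ is generalized CLP, and apply Lemma \ref{rigid}. The $\E_0$-component $w'$ of $V_1(0,w)$ has the same inner products with the vectors $\pi(X)(P,P)$ as $T(0,w)$. Hence $w'=T(0,w)-c(w)(I,-I)$ for a linear functional $c$. Evaluating \eqref{form} at the $i$th diagonal matrix unit and using the positivity of $f$, we get
\[
5|\lambda_i|^2\geq2|(Q_w)_{ii}-c(w)|^2 .
\]
For $i=1,2,3$ this gives $c(0,1)=0$, $c(1,0)=0$ and $c(1,1)=1$, which is impossible.
\end{example}

In these two examples, a suitable compression of $\Phi$ is a generalized CLP isometry. The next example, which is in the spirit of \cite{W}, shows that even this can fail.

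\begin{example}\label{indef}
Fix $1/n<\sigma<2/(2n-1)$. Let $\E_1$ be $\M_n$ with the indefinite form $[P,P]=\lVert P\rVert_2^2-\sigma|\tr P|^2$, and let $\E_2$ be $\M_n$ with the Hilbert--Schmidt form. In $(\C^n\otimes\E_1)\oplus(\C^n\otimes\E_2)$, let $\V$ be the span of the vectors
\[
v(x)=(x\otimes xx^*)\oplus(\bar x\otimes xx^t),\qquad\lVert x\rVert=1 .
\]
Through $v(x)\leftrightarrow x\otimes x\otimes\bar x$, it is identified with $\mathrm{Sym}^2\C^n\otimes\C^n$. Put $\mathfrak q_X(e)=[\pi(X)e,e]$ for $e\in\V$.

For a unit vector $z$ we have $\mathfrak q_{zz^*}(e)=[P,P]+\lVert Q\rVert_2^2$, where $(P,Q)$ is the image of $e$ under the linear map $v(x)\mapsto((z^*x)xx^*,(x^*z)xx^t)$. Always $Pz=Q\bar z$. By the Cauchy--Schwarz inequality in an orthonormal basis containing $z$,
\[
|\tr P|^2\leq(n-\tfrac12)(\lVert P\rVert_2^2+\lVert Pz\rVert^2)\leq(n-\tfrac12)(\lVert P\rVert_2^2+\lVert Q\rVert_2^2).
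\]
So $\mathfrak q_{zz^*}(e)>0$ unless $P=Q=0$.

As before, we obtain a unital positive map $\Phi$ on $(\V,\mathfrak q_I)$, whose norming vectors at $x$ are exactly the multiples of $v(x)$. It is an isometry. Its norming vectors span $\V$, so no proper compression of it is isometric. It is not generalized CLP by Lemma \ref{rigid}, because $K_1=[xx^*,x'x'^*]$ is not positive semidefinite.
\end{example}

\section{Preliminaries}\label{secpre}
\subsection{Norming vectors}
In this subsection $k$ is arbitrary, and we treat the full and hermitian cases together.

\begin{lemma}\label{face}
Let $(u,v)$ be a norming pair at $(x,y)$. If $Xy=0$ and $X^*x=0$, then $\Phi(X)v=0$ and $\Phi(X)^*u=0$.
\end{lemma}
\begin{proof}
In the full case, $\lVert xy^*+\lambda X\rVert=1$ for all small $\lambda\in\C$. Hence $\lVert u+\lambda\Phi(X)v\rVert\leq\lVert v\rVert=\lVert u\rVert$, which forces $\Phi(X)v=0$. The other equality is symmetric. In the hermitian case we may assume $X=X^*$. Then $\pm X\leq\lVert X\rVert(I-xx^*)$ and $\Phi(I-xx^*)v=0$, so positivity gives the claim.
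\end{proof}

\begin{corollary}\label{spectrum}
A unital isometry $\Phi\colon\Her_n\to\Her_k$ satisfies $\sigma(X)\subset\sigma(\Phi(X))$ for all $X\in\Her_n$.
\end{corollary}
\begin{proof}
If $Xx=\lambda x$ and $v$ is norming at $x$, apply Lemma \ref{face} to $X-\lambda xx^*$ to get $\Phi(X)v=\lambda v$.
\end{proof}

Call a function on $\Sigma$ \emph{admissible} if it is a polynomial in $x,y,\bar x,\bar y$ and is multiplied by a character when $x$ and $y$ are multiplied by unimodular scalars. Let $p,q$ be new vector variables standing for $\bar x,\bar y$, and put
\[
\delta=x\cdot p,\qquad\varepsilon=y\cdot q .
\]
Using powers of $\delta$ and $\varepsilon$, an admissible function extends to a polynomial that is homogeneous in each of $x,y,p,q$. The extension is unique once sufficiently large degrees are fixed. We call this \emph{homogenization}. In the hermitian case only $x$ and $p$ occur. We write $\bx$ for the linear span of $x_1,\ldots,x_n$, and similarly for other vector variables. A product of spaces of functions means the span of the products.

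The matrix $I-\Phi(xy^*)^*\Phi(xy^*)$ is admissible and singular everywhere. Cramer's rule, applied to a largest minor that does not vanish identically, gives an admissible kernel vector $v(s)\not\equiv0$. Put $u(s)=\Phi(xy^*)v(s)$. Then $(u(s),v(s))$ is a norming pair, and it is nonzero on a dense open set. We fix this family.

\begin{proposition}\label{kernels}
There are finite-dimensional spaces $\E_1,\E_2$ with nondegenerate hermitian forms $[\,\cdot\,,\cdot\,]$, and admissible maps $\xi\colon\Sigma\to\E_1$, $\eta\colon\Sigma\to\E_2$ whose values span these spaces, such that \eqref{K} holds with
\[
K_1(s,s')=[\xi(s),\xi(s')],\qquad K_2(s,s')=[\eta(s),\eta(s')].
\]
\end{proposition}
\begin{proof}
By Lemma \ref{face}, the left side of \eqref{K} can be written as $a^*Xy+x^*Xb$, and also as $a'^*Xy'+x'^*Xb'$. Suppose that $x,x'$ are independent and that $y,y'$ are independent. Then a functional with both forms is a unique combination of $x'^*Xy$ and $x^*Xy'$. This defines $K_1,K_2$ on a dense set.

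Take $X=ze_l^*$ with $z=\bar x_je_i-\bar x_ie_j$. We see that $K_1\cdot(\bar x_j\bar x_i'-\bar x_i\bar x_j')y_l$ is admissible in both $s$ and $s'$, for all $i,j,l$. As $n\geq3$, the homogenized multipliers of $K_1$ here have no common factor. Thus $K_1$ is admissible in both variables. The same holds for $K_2$.

In the hermitian case, $\Phi(X^*)=\Phi(X)^*$ and uniqueness give $K_i(s',s)=\overline{K_i(s,s')}$. In the full case, take $X=xy^*$ and $X=x'y'^*$ to get
\begin{equation}\label{gram}
\begin{split}
\langle u(s),u(s')\rangle&=K_1\,x'^*x+K_2\,y^*y',\\
\langle v(s),v(s')\rangle&=K_1\,y'^*y+K_2\,x^*x' .
\end{split}
\end{equation}
The kernels $\overline{K_i(s',s)}$ solve the same system, whose determinant $|x'^*x|^2-|y'^*y|^2$ is nonzero on a dense set. So again $K_1,K_2$ are hermitian. Being polynomial, they have finite rank. Let $\E_i$ be the quotient of the free vector space on $\Sigma$ by the radical of $K_i$.
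\end{proof}

Put $\E=(\C^n\otimes\E_1)\oplus(\C^n\otimes\E_2)$, with its natural hermitian form and with $\pi(X)=(X\otimes I)\oplus(X^t\otimes I)$. Set
\[
\hat u(s)=(x\otimes\xi(s))\oplus(\bar y\otimes\eta(s)),\qquad
\hat v(s)=(y\otimes\xi(s))\oplus(\bar x\otimes\eta(s)).
\]
Let $\U,\V,\hat\U,\hat\V$ be the spans of the values of $u,v,\hat u,\hat v$. By \eqref{gram}, which holds in both cases, $\hat u(s)\mapsto u(s)$ and $\hat v(s)\mapsto v(s)$ extend to linear surjections $\hat\U\to\U$ and $\hat\V\to\V$ preserving the forms. We denote them by dropping the hat. Then \eqref{K} reads
\begin{equation}\label{core}
\langle\Phi(X)v,u\rangle=[\pi(X)\hat v,\hat u]\qquad(\hat u\in\hat\U,\ \hat v\in\hat\V).
\end{equation}

Let $A$ and $B$ be the spans of the coordinate functions of $\xi$ and $\eta$. The dual of $\E$ is identified with $A^n\oplus B^n$, where $(a,b)$ takes the values
\begin{equation}\label{dual}
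a\cdot x+b\cdot\bar y\ \text{ on }\hat u(s),\qquad a\cdot Xy+b\cdot X^t\bar x\ \text{ on }\pi(X)\hat v(s).
\end{equation}
After homogenization to sufficiently large degrees, put
\begin{equation}\label{FC}
\begin{aligned}
F_1&=\varepsilon A\bx+\delta B\bq,& C_1&=\{\phi\mid\phi\bp\subset A,\ \phi\by\subset B\},\\
F_2&=A\by+B\bp,& C_2&=\{\phi\mid\phi\delta\bq\subset A,\ \phi\varepsilon\bx\subset B\},
\end{aligned}
\end{equation}
where $\phi$ denotes a polynomial. The degrees are chosen so that the two summands of each $F_i$ have the same multidegree. In the hermitian case there is a single pair $F=A\bx+B\bp$, $C=\{\phi\mid\phi\bp\subset A,\ \phi\bx\subset B\}$.

By \eqref{dual}, $\dim F_1=\dim\hat\U$. Suppose that $\hat u\in\hat\U$ is sent to $0$, and let $(a,b)$ correspond to $[\,\cdot\,,\hat u]$. By \eqref{core}, $ay^t+pb^t=0$, so $(a,b)=(\phi p,-\phi y)$ with $\phi\in C_1$. Replacing $\Phi$ by $X\mapsto\Phi(X^*)^*$ interchanges $x$ with $y$, $u$ with $v$, $F_1$ with $F_2$, and $C_1$ with $C_2$. Therefore
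\begin{equation}\label{budget}
\dim F_i\leq k+\dim C_i,\quad\text{and}\quad\dim F_i\leq k\ \text{ if the form on $\E$ is positive definite.}
\end{equation}

\subsection{Spaces of polynomials}
We use a lexicographic order in which the first coordinate of each vector variable is the largest, and we write $\lm$ for leading monomials. The dimension of a space is the number of its leading monomials. We use two elementary counting facts.
\begin{itemize}
\item Distinct sets of the form $\{mz_1,\ldots,mz_n\}$, with $m$ a monomial, have at most one common element.
\item If $m_1<\cdots<m_c$ are monomials, $c\geq2$, and $\mathcal M$ is a finite nonempty set of monomials, then
\begin{equation}\label{sumset}
\#\textstyle\bigcup_im_i\mathcal M\geq\#(m_1\mathcal M\cup m_2\mathcal M)+c-2 .
\end{equation}
Indeed, the monomials $m_i\max\mathcal M$, $i\geq3$, are new.
\end{itemize}

\begin{lemma}\label{rank}
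Let $V$ be a finite-dimensional subspace of a domain containing $\C[z_1,\ldots,z_n]$, of rank $\rho$ over $\C(z)$. Then $\dim V\bz\geq n\rho$. If $\dim V>\rho$, then $\dim V\bz\geq n\rho+n-1$.
\end{lemma}
\begin{proof}
Take $f_1,\ldots,f_\rho\in V$ independent over $\C(z)$. The products $f_iz_j$ are independent over $\C$. If $\dim V>\rho$, then $V$ contains $f=\sum r_if_i$ with some nonconstant $r_i\in\C(z)$. The forms $\ell\in\bz$ with $r_i\ell\in\bz$ make up a space of dimension at most one, so $f\bz$ contributes $n-1$ more dimensions.
\end{proof}

Call a finite-dimensional space $V$ of polynomials in $z$ and other variables \emph{$z$-full} if every nonzero element of $\bz$ divides a nonzero element of $V$. The linear forms with this property make up a closed subset of $\mathbb P(\bz)$, so it suffices to test generic ones. Here and below, \emph{generic} refers to a nonempty Zariski open set.

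\begin{lemma}\label{full}
A $z$-full space $V$ has rank at least $n$ over the field of rational functions in the other variables. If $\dim V\leq n$, then $V=\phi\bz$ for a polynomial $\phi$.
\end{lemma}
\begin{proof}
If the rank is $\rho<n$, there are $\rho$ values of $z$ at which no nonzero element of $V$ vanishes simultaneously. A linear form vanishing at these points contradicts fullness.

For the second assertion, divide $V$ by the greatest common divisor of its elements. This preserves fullness. The pairs $(\ell,f)\in\mathbb P(\bz)\times\mathbb P(V)$ with $\ell\mid f$ form a closed set of dimension at least $n-1$, with finite fibers over $\mathbb P(V)$. So $\dim V=n$ and every element of $V$ has a factor in $\bz$. If the generic element is irreducible, then $V=\bz$. Otherwise, Bertini's theorem on reducible members of linear systems \cite[Section 3.3]{S} says that the elements of $V$ are binary forms in two fixed polynomials $g_1,g_2$. Their linear factors then divide members of the pencil spanned by $g_1,g_2$, and so form a family of dimension at most one. This is impossible since $n\geq3$.
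\end{proof}

\section{Proof of the main theorem}\label{secmain}
The first two subsections are purely algebraic.

\subsection{Syzygies modulo $\delta$}
Put $O=\C[x,p,q]/(\delta)$ and $\F=\C(p,q)$. Since $n\geq3$, $O$ is a domain in which $x_1$ and $p_1$ are prime. Ranks over $\F$ are taken in the field of fractions of $O[y]$. Eliminating $p_n$ embeds $O$ into a ring of Laurent polynomials. So counting leading monomials gives
\begin{equation}\label{hopf}
\dim V\bx\geq jn-\tbinom j2\qquad\text{if }V\subset O,\ \dim V\geq j,\ j\leq n .
\end{equation}
For a subspace $L\subset\C^n$ with $\dim L\geq2$, we say that $f\in O$ \emph{vanishes on $L$} if it vanishes on the irreducible variety $\{(x,p,q)\mid x\in L,\ x\cdot p=0\}$.

\begin{proposition}\label{reduced}
Let $A\subset A'$ and $G$ be finite-dimensional subspaces of $O[y]$, and put $\rho=\rank_\F G$. Assume that
\begin{equation}\label{hyp}
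\dim A'\bx+n\rho<2n^2,\qquad\dim A\by<2n^2 .
\end{equation}
Assume also that, for every $W$ in some hypersurface of $\M_n$, there is a nonzero $a\in(A')^n$ with
\begin{equation}\label{red}
a\cdot x=0,\qquad W^ta\in A^n,\qquad a\cdot Wy\in G .
\end{equation}
Then $A'=\psi\bp$ and $\F G=\psi\F\by$ for some $\psi\neq0$.
\end{proposition}
\begin{proof}
\underline{Step 1: Degeneration.}
Let $GL_n$ act on the variable $y$ alone, and hence on triples $(A,A',G)$ in a product of Grassmannians. The quantities in \eqref{hyp} are invariant and lower semicontinuous. The solvability of \eqref{red} is a closed condition on $(A,A',G,[W])$, and it is invariant if $W$ is transformed along with $y$. By upper semicontinuity of fiber dimension, every triple in the orbit closure satisfies the hypotheses. Borel's fixed point theorem \cite[Theorem 10.4]{Bo} says that a connected solvable group acting on a nonempty projective variety has a fixed point. So the orbit closure contains a triple fixed by the triangular group.

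In Steps 2 and 3 we work with this triple. Each of its spaces has the form $V=\bigoplus_\nu V_\nu y^\nu$ with $V_\nu\subset O$, and is stable under $y_i\partial/\partial y_j$ for $i<j$. Thus
\begin{equation}\label{borel}
V_\nu\subset V_{\nu+e_i-e_j}\qquad(i<j,\ \nu_j>0).
\end{equation}
We shall show that this triple satisfies
\begin{equation}\label{goal}
A'\supset\psi_0\bp\ \text{ for some }\psi_0\neq0,\qquad\rho\geq n .
\end{equation}

\underline{Step 2: General position.}
Let $H$ be an irreducible hypersurface on which \eqref{red} is solvable. Let $w_1,\ldots,w_n$ be the columns of $W$, and put $L_i=\mathrm{span}\{w_i,\ldots,w_n\}$. For generic $W\in H$, the vectors $w_2,\ldots,w_n$ are independent, because dependence has codimension two. For $i\geq2$, the closure $\Gamma_i$ of the set of these $L_i$ is irreducible and has codimension at most one in its Grassmannian. A hypersurface in a Grassmannian meets every complete curve. Hence every subspace of dimension $n-i$ lies in a member of $\Gamma_i$, and every subspace of dimension $n-i+2$ contains one.

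We claim that a generic $W\in H$ has the following properties, for all $\nu$ and $2\leq i\leq n-1$.
\begin{itemize}
\item[(a)] If $\rank_\F G_\nu\leq n-i$, then no nonzero element of $G_\nu$ vanishes on $L_i$.
\item[(b)] If $\dim A_\nu\leq n-i+1$, then, for generic $w\in\ran W$, no nonzero element of $A_\nu$ vanishes on $L_{i+1}+\C w$.
\end{itemize}

For (a), take an $\F$-basis of $\F G_\nu$ inside $G_\nu$. For generic $(p,q)$, its members are independent functions on the hyperplane $p^\circ=\{x\mid x\cdot p=0\}$. So they are independent on some subspace $L'\subset p^\circ$ of dimension $n-i$. Choose $L\in\Gamma_i$ containing $L'$. After moving $p$ slightly within the annihilator of $L'$, we have $L\cap p^\circ=L'$. Near this point, independence on $L\cap p^\circ$ is an open condition on $(L,p,q)$. Thus it holds for generic $L\in\Gamma_i$ and generic $(p,q)$, which gives (a).

For (b), no nonzero element of $A_\nu$ vanishes at $n-i+1$ generic points of $\{\delta=0\}$. So there is a nonempty open set $\Omega$ of subspaces of dimension $n-i+1$ on which no nonzero element vanishes. If $H=\{\det=0\}$, then $L_i\in\Omega$ for generic $W\in H$, and $w=w_i$ works. Otherwise a generic $W\in H$ is invertible. As members of $\Omega$ contain members of $\Gamma_{i+1}$, a generic $L_{i+1}\in\Gamma_{i+1}$ lies in a member of $\Omega$. In both cases (b) follows by openness.

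\underline{Step 3: The leading coefficient.}
Fix such a $W$ and a solution $a$ of \eqref{red}. Let $a^\circ y^\mu$ be the leading term of $a$ for the lexicographic order with $y_n>\cdots>y_1$. Let $r$ be the largest index with $\mu_r>0$, and put $r=1$ if $\mu=0$. For $i\geq r$, the coefficient of $y^{\mu+e_i}$ in $a\cdot Wy$ is $a^\circ\cdot w_i$. Therefore
\[
a^\circ\cdot x=0,\qquad a^\circ\cdot w\in A_\mu\ \ (w\in\ran W),\qquad a^\circ\cdot w_i\in G_{\mu+e_i}\ \ (i\geq r).
\]
Put $d_i=\rank_\F G_{\mu+e_i}$. By \eqref{borel}, $d_1\geq\cdots\geq d_n$, and clearly $\rho\geq\sum_id_i$.

A nonzero vector $a'\in O^n$ with $a'\cdot x=0$ cannot annihilate a hyperplane of $\C^n$, since it would be a multiple of a constant vector. So the largest index $m$ with $a^\circ\cdot w_m\neq0$ satisfies $m\geq2$. Suppose $m<n$. The equation $a^\circ\cdot x=0$ shows that $a^\circ\cdot w$ vanishes on $L_{m+1}+\C w$ for all $w\notin L_{m+1}$. Hence (a) and (b) give
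\begin{equation}\label{lower}
\dim A_\mu\geq n-m+2,\qquad\text{and}\quad d_m\geq n-m+1\ \text{ if }m\geq r .
\end{equation}

\emph{Suppose that $m<r$.} Put $j=n+3-r$. Then $3\leq j,r\leq n$ and $\dim A_\mu\geq j$. By \eqref{borel}, $A$ contains $A_\mu y^{\mu-e_r+e_i}$ for all $i\leq r$. So
\[
\dim A\bx\geq r\bigl(jn-\tbinom j2\bigr),\qquad\dim A\by\geq j\bigl(rn-\tbinom r2\bigr).
\]
One of these bounds is $\theta(l)=l(n+3-l)(2n+1-l)/2$, where $l=\min\{j,r\}\in[3,(n+3)/2]$. The function $\theta$ is log-concave on this interval, and
\[
\theta(3)=3n(n-1)\geq2n^2,\qquad\theta\bigl(\tfrac{n+3}2\bigr)=2n^2+\tfrac3{16}(n-1)^2(n-3)\geq2n^2 .
\]
This contradicts \eqref{hyp}.

\emph{Suppose that $r\leq m<n$.} By \eqref{lower}, $\rho\geq m(n-m+1)\geq2n-2$ and $\dim A_\mu\geq3$. By \eqref{hopf}, $\dim A'\bx+n\rho\geq3n-3+n(2n-2)\geq2n^2$, again a contradiction.

\emph{Therefore $m=n$}, and $d_n\geq1$. Since $\dim A'\bx\geq n$, we have $\rho\leq2n-2$. If $r\geq2$, then $G_\nu\neq0$ for the $2n-1$ exponents $\mu+e_i$ and $\mu-e_r+e_1+e_i$. So $r=1$.

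Let $j$ be the number of indices with $d_i\geq2$. Then $n+j\leq\rho$, so $l=\max\{j+1,2\}$ is at most $n-1$. Take a nonzero $\psi\in G_{\mu+e_n}$. For $i\geq l$ we have $d_i=1$, so $a^\circ\cdot w_i=\psi P_i$ with $P_i\in\F$. By (a), $\psi$ does not vanish on $L_l$. Restrict $a^\circ\cdot x=0$ to $x=\sum_{i\geq l}t_iw_i$. For generic $(p,q)$, the linear form $\sum P_it_i$ then vanishes wherever $\sum(p\cdot w_i)t_i$ does. Hence
\[
a^\circ\cdot w=\psi P\,(p\cdot w)\quad(w\in L_l)\qquad\text{for some nonzero }P\in\F .
\]
As $L_l\neq\C^n$, no nonzero combination of the products $(p\cdot w_i)x_{i'}$, $i\geq l$, is a multiple of $\delta$. If $j\geq1$, this gives $\dim A'\bx\geq n(n-j)$, which contradicts \eqref{hyp} because $\rho\geq n+j$. So $j=0$. Then $a^\circ-\psi Pp$ annihilates both $x$ and the hyperplane $L_2$, and is therefore zero. This proves \eqref{goal}.

\underline{Step 4: The original triple.}
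We have $\dim\bp\bx=n^2-1$ in $O$. By \eqref{goal}, \eqref{hyp} and semicontinuity, both the original and the degenerate triple satisfy $\rho=n$ and $\dim A'\bx=n^2-1$. If $f$ lies in the degenerate $A'$, then $fx_i=\psi_0h_i$ with $h_i\in\bp\bx$. From $x_2h_1=x_1h_2$ and the primality of $x_1$, we get $h_1\in x_1\bp$, so $f\in\psi_0\bp$. Thus $\dim A'=n$ for both triples.

Return to the original triple. Up to scalars, there is now a unique nonzero $a\in(A')^n$ with $a\cdot x=0$. The matrices $W$ with $a\cdot Wy\in G$ form a linear space of codimension at most one. If two entries of $a$ were independent over $\F$, then the products $a_iy_j$ would have rank at least $2n-1$ over $\F$. This would give $\rho\geq2n-2>n$. So $a$ is proportional to a vector in $\F^n$, and $a\cdot x=0$ yields $a=\psi p$. Hence $A'=\psi\bp$. Finally, for each $j$, our linear space contains a nonzero matrix supported on the $j$th column. Thus $\psi y_j\in\F G$, and $\F G=\psi\F\by$ since $\rho=n$.
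\end{proof}

\subsection{Rational families of syzygies}
Put $S=\C[x,y,p,q]$. For $W\in\M_n$ and $(a,b)\in S^n\oplus S^n$, consider the system
\begin{equation}\label{sys}
\varepsilon\,a\cdot x+\delta\,b\cdot q=0,\qquad a\cdot Wy+b\cdot W^tp=0 .
\end{equation}
The pairs $(\phi p,-\phi y)$ solve it for every $W$. Conversely,
\begin{equation}\label{gauge}
\begin{gathered}
\text{if $a\cdot Wy+b\cdot W^tp=0$ for all $W$ in a hypersurface,}\\
\text{then $(a,b)=(\phi p,-\phi y)$ for some $\phi\in S$.}
\end{gathered}
\end{equation}
Indeed, the equation then holds on a linear hyperplane, so $ay^t+pb^t=fM$ with $f\in S$ and a constant matrix $M$. If $f\neq0$, then $z^tMz'=0$ whenever $z\cdot p=z'\cdot y=0$ with $p,y$ generic, so $M=0$. Thus $ay^t+pb^t=0$.

\begin{proposition}\label{family}
Let $A,B\subset S$ be finite-dimensional, and define $F_i,C_i$ by \eqref{FC}. Assume that $\dim F_i<2n^2$ and $C_i=0$ for $i=1,2$. Let $c_0\in S^n\oplus S^n$, and let
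\[
W\mapsto c(W)=(a(W),b(W))\in c_0+(A^n\oplus B^n)
\]
be a rational map, homogeneous of degree zero, such that $c(W)$ solves \eqref{sys}. Then $c$ is constant.
\end{proposition}
\begin{proof}
For a finite-dimensional $V\subset S$, let $V_{(j)}\subset S/(\delta)=O[y]$ be the image of $\delta^{-j}(V\cap\delta^jS)$. Then $\dim V=\sum_j\dim V_{(j)}$, and
\begin{equation}\label{levels}
(F_1)_{(j)}\supset\varepsilon A_{(j)}\bx+B_{(j-1)}\bq,\qquad(F_2)_{(j)}\supset A_{(j)}\by+B_{(j)}\bp .
\end{equation}

Suppose that $c$ is not constant. Let $o(a)$ be the largest exponent $j\leq\infty$ such that $\delta^j$ divides $a(W)$ for all $W$, and define $o(b)$ likewise. We may add a constant pair $(\phi p,-\phi y)$ to $c$. We choose it to maximize $\min\{o(a),o(b)+1/2\}$. This quantity is bounded, because the differences $c(W)-c(W')$ do not change. Fix a point $W_0$ in the domain of $c$.

We first show that $\dim A=\dim B=n$ and that one of $F_1,F_2$ has dimension $2n^2-1$.

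\medskip\noindent\underline{Case 1} Assume that $m:=o(a)\leq o(b)$. Let $\bar a,\bar b$ be the classes of $a/\delta^m$, $b/\delta^m$ in $O[y]^n$. Then $\bar a\not\equiv0$, $\bar a-\bar a(W_0)\in A_{(m)}^n$, and
\begin{equation}\label{case1}
\bar a\cdot x=0,\qquad\bar a\cdot Wy+\bar b(W_0)\cdot W^tp\in G:=B_{(m)}\bp .
\end{equation}
Put $\rho=\rank_\F G=\rank_\F B_{(m)}$. By \eqref{levels} and Lemma \ref{rank},
\begin{equation}\label{bud1}
\dim F_1\geq\dim A_{(m)}\bx+\dim B_{(m)}\bq\geq\dim A_{(m)}\bx+n\rho,\qquad\dim F_2\geq\dim A_{(m)}\by .
\end{equation}

We claim that $\bar a$ is not constant. Suppose it is. Then \eqref{case1} holds for all $W$, so $\bar a_iy_j+p_i\bar b_j(W_0)\in G$. Hence $f_i=\bar a_i-\bar a_np_i/p_n$ satisfies $f_i\by\subset\F G$ for $i<n$. Also $\sum_{i<n}f_ix_i=0$, and $x_1,\ldots,x_{n-1}$ are algebraically independent over $\F(y)$. So either two of the $f_i$ are independent over $\F(y)$, or all of them are zero. The first alternative gives $\rho\geq2n$, contradicting \eqref{bud1}. The second gives $\bar a=\psi p$ with $\psi\in O[y]$, since $p_1$ is prime. Subtracting $\delta^m(\phi p,-\phi y)$ from $c$, where $\phi$ lifts $\psi$, then contradicts maximality.

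Write $\bar a-\bar a(W_0)=P(W)/h(W)$ in lowest terms. As this map is nonconstant of degree zero, $h$ is not constant. Multiply \eqref{case1} by $h$ and restrict to a component of $\{h=0\}$. At generic points of this component, $P(W)$ is a nonzero solution of \eqref{red} for $A_{(m)},A_{(m)},G$. Solvability is a closed condition, so Proposition \ref{reduced} applies. It gives $A_{(m)}=\psi\bp$ and $\F B_{(m)}=\psi\F\by$.

Equality must now hold in the first chain of \eqref{bud1}, with $\dim F_1=2n^2-1$. So $\dim B_{(m)}=n$ by Lemma \ref{rank}, and the only nonzero levels of $F_1$ are
\[
(F_1)_{(m)}=\varepsilon\psi\bp\bx,\qquad(F_1)_{(m+1)}=B_{(m)}\bq\subset\psi\F\by .
\]
No quotient of two elements of the first equals $q_1/q_2$, and no quotient of two elements of the second equals $x_1/x_2$. By \eqref{levels}, $A_{(j)}=B_{(j)}=0$ for $j\neq m$. Thus $\dim A=\dim B=n$.

\medskip\noindent\underline{Case 2} Assume that $m:=o(b)<o(a)$. Let $\bar b\not\equiv0$ be the class of $b/\delta^m$. Dividing the equations \eqref{sys} by $\delta^{m+1}$ and $\delta^m$, we get
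\[
\bar b\cdot W^tp=0,\qquad\bar b-\bar b(W_0)\in B_{(m)}^n,\qquad(\bar b-\bar b(W_0))\cdot q\in G:=\varepsilon A_{(m+1)}\bx .
\]
Let $B'$ be spanned by $B_{(m)}$ and the entries of $\bar b(W_0)$. The first two relations give $\bar b(W_0)\cdot W^tp\in B_{(m)}\bp$ for all $W$. So $B'\bp=B_{(m)}\bp$.

Put $U=(W^t)^{-1}$. The map $U\mapsto W\bar b(W)\in(B')^n$ is nonzero, rational and homogeneous of degree $-1$. So it equals $P(U)/h(U)$ in lowest terms with $h$ nonconstant, and $U^tP=h\bar b$. At generic points of a component of $\{h=0\}$, we have
\[
P\neq0,\qquad P\cdot p=0,\qquad U^tP\in B_{(m)}^n,\qquad P\cdot Uq\in G .
\]
This is \eqref{red} for $B_{(m)},B',G$, with $x\leftrightarrow p$ and $y\leftrightarrow q$ interchanged. Put $\rho=\rank_{\C(x,y)}G$. The hypotheses \eqref{hyp} follow from
\[
\dim F_2\geq\dim B'\bp+\dim A_{(m+1)}\by\geq\dim B'\bp+n\rho,\qquad\dim F_1\geq\dim B_{(m)}\bq .
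\]
Hence $B'=\psi\bx$, $\rho=n$, and $\varepsilon A_{(m+1)}\subset\psi\,\C(x,y)\bq$.

As in Case 1, $\dim F_2=2n^2-1$ and $\dim A_{(m+1)}=n$. The only nonzero levels of $F_2$ are $\psi\bx\bp$ and $A_{(m+1)}\by$. The quotients $y_1/y_2$ and $p_1/p_2$ show that $A$ has only the level $m+1$ and $B$ only the level $m$. Thus $\dim A=n$ and $\dim B\leq n$. Since $\dim F_2=2n^2-1$, we have $\dim B=n$.

\medskip
To finish, write $c-c_0$ in lowest terms, and let $H$ be a component of the zero set of the denominator. For generic $W\in H$, the numerator is a nonzero solution $(a,b)\in A^n\oplus B^n$ of \eqref{sys}.

In Case 1, the first equation of \eqref{sys} has a one-dimensional space of solutions in $A^n\oplus B^n$. So we may take $(a,b)$ independent of $W$, and \eqref{gauge} gives $C_1\neq0$.

In Case 2, the solutions of $a'\cdot y+b'\cdot p=0$ in $A^n\oplus B^n$ are the multiples of one nonzero pair $(a',b')$. The pair $(W^ta,Wb)$ is such a multiple. If $H\neq\{\det=0\}$, it follows that
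\[
\varepsilon a'\cdot W^{-1}x+\delta b'\cdot(W^{-1})^tq=0
\]
on a hypersurface. By \eqref{gauge} in the variables $x,q$, we get $(\varepsilon a',\delta b')=(\phi q,-\phi x)$. Here $\delta\varepsilon$ divides $\phi$, so $C_2\neq0$.

If $H=\{\det=0\}$, let $\kappa$ and $\lambda$ span the kernels of $W$ and $W^t$. These vectors are generic, so $(\kappa\cdot a',\lambda\cdot b')\neq0$. This forces $(W^ta,Wb)=0$. Hence $a=f\lambda$ and $b=f'\kappa$, where
\[
\varepsilon f\,(\lambda\cdot x)+\delta f'\,(\kappa\cdot q)=0,\qquad0\neq f\in A,\quad0\neq f'\in B .
\]
So $A$ is $q$-full and $B$ is $x$-full. By Lemma \ref{full}, $A=\phi_1\bq$ and $B=\phi_2\bx$. The last equation, for generic $\kappa,\lambda$, shows that $\varepsilon\phi_1$ and $\delta\phi_2$ are proportional. So $C_2\neq0$ again. Every case contradicts the assumptions.
\end{proof}

\subsection{Construction of the dilation}
We return to an isometry $\Phi\colon\M_n\to\M_k$ and the notation of Section \ref{secpre}.

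\begin{lemma}\label{special}
If $k<2n^2$ and $C_1\neq0$, then $A=\phi\bp$ and $B=\phi\by$ for some $\phi$.
\end{lemma}
\begin{proof}
The set $\mathcal M=\{y_1q_1p_ix_j\}_{i,j}\cup\{x_1p_1y_iq_j\}_{i,j}$ has $2n^2-1$ elements, and $\lm(F_1)\supset\lm(C_1)\mathcal M$. The exponents of $\mathcal M$ span an affine space of dimension at least three. So they meet at least three lines in any given direction, and $\#(m_1\mathcal M\cup m_2\mathcal M)\geq\#\mathcal M+3$ for $m_1\neq m_2$. If $\dim C_1\geq2$, then \eqref{sumset} gives $\dim F_1\geq2n^2+\dim C_1$, contrary to \eqref{budget}. Thus $C_1=\C\phi$.

Suppose that $A$ has a leading monomial $m$ different from all $\lm(\phi)p_i$. Two elements of $\mathcal M$ with quotient $x_j/x_{j'}$, $j\neq j'$, must be $y_1q_1p_ix_j$ and $y_1q_1p_ix_{j'}$ for some $i$. So at most one of the monomials $y_1q_1mx_j$ lies in $\lm(\phi)\mathcal M$. Then $\dim F_1\geq2n^2+n-2>k+1$, a contradiction. The argument for $B$ is the same.
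\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Example \ref{exfull}, we only have to treat $k<2n^2$. We show that the form on $\E$ is positive definite, and we construct contractions $T_1,T_2\colon\C^k\to\E$ such that $T_1u(s)=\hat u(s)$, $T_2v(s)=\hat v(s)$, and
\begin{equation}\label{rem}
\Phi(X)-T_1^*\pi(X)T_2=D_1^{1/2}f(X)D_2^{1/2},\qquad D_i=I-T_i^*T_i,
\end{equation}
with a linear contraction $f$. This suffices. The isometries $V_iw=T_iw\oplus D_i^{1/2}w$ satisfy \eqref{form}, and they satisfy \eqref{N} wherever $v(s)\neq0$. By compactness, \eqref{N} then holds on all of $\Sigma$.

\medskip\noindent\underline{Case 1} Assume that $C_1=C_2=0$. By \eqref{budget}, Proposition \ref{family} applies. Define
\[
\Lambda_W\colon\hat\U\oplus\hat\V\to\E,\qquad\Lambda_W(\hat u,\hat v)=\hat u-\pi(W)\hat v .
\]
By \eqref{dual}, the annihilator of its range consists of the solutions of \eqref{sys} in $A^n\oplus B^n$. Suppose that $\Lambda_W$ is never surjective. Then Cramer's rule gives a nonzero homogeneous rational family of solutions. Multiplying by a scalar rational function makes it nonconstant of degree zero, which is impossible. So $\Lambda_W$ is surjective for generic $W$, and hence for a dense set of unitaries.

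For unitary $W$ and $e=\Lambda_W(\hat u,\hat v)$, equation \eqref{core} gives
\begin{equation}\label{Q}
[e,e]=\lVert u\rVert^2+\lVert v\rVert^2-2\re\langle\Phi(W)v,u\rangle\geq\lVert u-\Phi(W)v\rVert^2 .
\end{equation}
Thus the nondegenerate form on $\E$ is positive definite. Moreover, the map $(\hat u,\hat v)\mapsto u-\Phi(W)v$ vanishes on $\ker\Lambda_W$ for unitary $W$. The unitaries are Zariski dense in $\M_n$. So, for generic $W$, there is a unique linear map $R(W)\colon\E\to\C^k$ with
\[
R(W)\hat u=u,\qquad R(W)\pi(W)\hat v=\Phi(W)v .
\]
It is rational in $W$ and homogeneous of degree zero.

Fix $w\in\C^k$. Lemma \ref{face} gives $\Phi(X)v(s)=\Phi(Xyy^*+xx^*X(I-yy^*))v(s)$. So there is an admissible pair $c_0=(a_0,b_0)$ with
\[
\langle\Phi(X)v(s),w\rangle=a_0\cdot Xy+b_0\cdot X^t\bar x .
\]
Taking $X=xy^*$, we also get $\langle u(s),w\rangle=a_0\cdot x+b_0\cdot\bar y$. Subtract from $c_0$ the element of $A^n\oplus B^n$ that represents $\langle R(W)\,\cdot\,,w\rangle$. After homogenization, the difference solves \eqref{sys}. By Proposition \ref{family}, it is constant.

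Hence $R(W)=T_1^*$ for a fixed $T_1\colon\C^k\to\E$. Applying the same argument to $X\mapsto\Phi(X^*)^*$, we get $T_2$ as well, with
\[
T_1^*\hat u=u,\quad T_1^*\pi(X)\hat v=\Phi(X)v,\quad T_2^*\hat v=v,\quad T_2^*\pi(X)^*\hat u=\Phi(X)^*u .
\]
By \eqref{core}, $T_1u-\hat u$ is orthogonal to the range of $\Lambda_W$. So $T_1u=\hat u$, and similarly $T_2v=\hat v$.

Let $g(X)$ be the left side of \eqref{rem}. Then $D_1$ and $g(X)^*$ vanish on $\U$, while $D_2$ and $g(X)$ vanish on $\V$. For unitary $W$, the expression
\begin{multline*}
\langle D_1w_1,w_1\rangle+\langle D_2w_2,w_2\rangle-2\re\langle g(W)w_2,w_1\rangle\\
=\lVert w_1\rVert^2+\lVert w_2\rVert^2-2\re\langle\Phi(W)w_2,w_1\rangle-\lVert T_1w_1-\pi(W)T_2w_2\rVert^2
\end{multline*}
is therefore unchanged when an element of $\U\oplus\V$ is added to $(w_1,w_2)$. If $\Lambda_W$ is surjective, we can make the last term zero in this way. So the expression is nonnegative. By density and convexity, its left side is nonnegative for every contraction $W$. That is,
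\[
\begin{pmatrix}D_1&-g(W)\\-g(W)^*&D_2\end{pmatrix}\geq0\qquad(\lVert W\rVert\leq1).
\]
Thus $D_i\geq0$, and \eqref{rem} holds with the contraction $f(X)=D_1^{-1/2}g(X)D_2^{-1/2}$, where the inverses are taken on the ranges.

\medskip\noindent\underline{Case 2} Assume that some $C_i$ is nonzero. By symmetry, let $C_1\neq0$. By Lemma \ref{special}, we can choose coordinates in which $\xi=\phi\bar x$ and $\eta=\phi y$. Then $\E=\M_n\oplus\M_n$, $\pi$ is given by \eqref{model}, and
\[
\hat\V=\{(P,P)\mid P\in\M_n\},\qquad\hat\U=\{(P,Q)\mid\tr P=\tr Q\}\supset\pi(X)\hat\V .
\]
The form is $[e,e']=\langle Me,e'\rangle$, where the bracket on the right is the Hilbert--Schmidt product and $M$ is invertible, hermitian, and commutes with $\pi$.

A negative vector in $\E_1$ or $\E_2$ would give an $n$-dimensional negative subspace of $\E$. This subspace would meet the hyperplane $\hat\U$, on which the form is nonnegative. So the form is positive definite. It follows that $k=2n^2-1$ and $\U=\C^k$. Let $T_1\colon\C^k\to\hat\U$ be the inverse of $\hat u\mapsto u$.

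For unitary $W$, the contraction $\Phi(W)$ is isometric on $\V$. So it maps $\V^\perp$ into $(\Phi(W)\V)^\perp$. Fix $w\in\V^\perp$ and write $MT_1\Phi(X)w=(\Theta_1(X),-\Theta_2(X))$. The orthogonality to $\pi(W)\hat\V$ says that $\Theta_1(W)W=W\Theta_2(W)$ for unitary $W$, and hence for all $W$. Polarizing at $I$, we find
\[
\Theta_1(X)-XD=\Theta_2(X)-DX=:\Theta(X),\qquad D=\Theta_1(I)=\Theta_2(I),
\]
and $\Theta(X)$ commutes with $X$. By Bre\v sar's theorem \cite{Br}, a linear map on $\M_n$ with this property has the form $\Theta(X)=\gamma X+\tau(X)I$, with scalars $\gamma$ and $\tau(X)$. Absorbing $\gamma$ into $D$, we obtain
\[
T_1\Phi(X)w=\pi(X)M^{-1}(D,-D)+\tau(X)M^{-1}(I,-I).
\]
The last vector is orthogonal to $\hat\U$. Doing this for a basis of $\V^\perp$, we obtain a linear map $T_2$ with $T_2v=\hat v$ on $\V$ and $\Phi(X)=T_1^*\pi(X)T_2$.

Finally, let $w\in\C^k$ and $T_2w=(P,Q)$. The singular value decomposition and a cyclic permutation give a unitary $W$ with $\tr W(P-Q)=0$. Then $\pi(W)T_2w\in\hat\U$, so $\lVert T_2w\rVert=\lVert\Phi(W)w\rVert\leq\lVert w\rVert$. Thus \eqref{rem} holds with $f=0$.
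\end{proof}

\section{Hermitian matrices}\label{secsa}
Let $\Phi\colon\Her_n\to\Her_k$ be a unital isometry. We aim to show that the form on $\E$ is positive definite and to find $T\colon\C^k\to\E$ such that
\begin{equation}\label{aim}
Tv=\hat v\ \text{ on }\V,\qquad g(X):=\Phi(X)-T^*\pi(X)T\ \text{ is a positive map}.
\end{equation}
Then $g(X)=D^{1/2}f(X)D^{1/2}$, where $D=g(I)=I-T^*T$ and $f$ is a unital positive map acting on the range of $D$. As in the proof of Theorem \ref{main}, it follows that $\Phi$ is generalized CLP.

For $z,z'\in\C^n$, define $\Lambda_{z,z'}\colon\E\to\E_1\oplus\E_2$ by
\[
\Lambda_{z,z'}((h\otimes\xi)\oplus(h'\otimes\eta))=((z'\cdot h)\xi,(z\cdot h')\eta),
\]
and put $\Lambda_z=\Lambda_{z,\bar z}$. Then $[\pi(zz^*)e,e']=[\Lambda_ze,\Lambda_ze']$. By \eqref{core}, the form is nonnegative on $\Lambda_z\hat\V$. The annihilator of $\Lambda_{z,z'}\hat\V$ is
\begin{equation}\label{ann}
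\{(a,b)\in A\oplus B\mid a\,(z'\cdot x)+b\,(z\cdot p)=0\}.
\end{equation}

\begin{lemma}\label{notfull}
If $A$ is not $p$-full or $B$ is not $x$-full, then $\Phi$ is generalized CLP.
\end{lemma}
\begin{proof}
By symmetry, assume that $A$ is not $p$-full. Then there is a proper closed algebraic cone $N\subset\C^n$ such that \eqref{ann} is zero for $z\notin N$ and $z'\neq0$. So $\Lambda_z\hat\V=\E_1\oplus\E_2$ for $z\notin N$, and the form is positive definite.

Since $0\leq\Phi(zz^*)\leq\lVert z\rVert^2$, we have $\lVert\Phi(zz^*)v\rVert\leq\lVert z\rVert\lVert\Lambda_z\hat v\rVert$. The pairs $(z,\bar z)$ are Zariski dense. So there are unique linear maps $R_i(z,z')\colon\E_i\to\C^k$, regular for $z\notin N$ and $z'\neq0$, such that
\begin{equation}\label{R}
\Phi(zz'^t)v(s)=(z'\cdot x)R_1(z,z')\xi(s)+(z\cdot\bar x)R_2(z,z')\eta(s).
\end{equation}
They satisfy $\lVert R_i(z,\bar z)\rVert\leq\lVert z\rVert$. By uniqueness, $R_1$ and $R_2$ are homogeneous of bidegrees $(1,0)$ and $(0,1)$.

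For fixed $z$, $R_1$ is a regular function on projective space, so it does not depend on $z'$. It is locally bounded in $z$, so it extends across $N$ and is linear. By \eqref{R}, the poles of $R_2\eta(s)$ lie both in $N$ and in the hyperplane $z\cdot\bar x=0$. For a dense set of $s$ there are thus none. So $R_2$ is linear in $z'$ and does not depend on $z$.

Define $T$ by $T^*((z\otimes\xi)\oplus(z'\otimes\eta))=R_1(z)\xi+R_2(z')\eta$. Then $\Phi(X)v=T^*\pi(X)\hat v$. The vectors $\pi(X)\hat v$ span $\E$, so \eqref{core} gives $Tv=\hat v$. Hence the hermitian operator $g(zz^*)$ vanishes on $\V$. Given $w\in\C^k$ and $z\notin N$, choose $v\in\V$ with $\Lambda_zT(w+v)=0$. Then
\[
\langle g(zz^*)w,w\rangle=\langle\Phi(zz^*)(w+v),w+v\rangle\geq0 .
\]
By continuity, \eqref{aim} holds.
\end{proof}

\begin{lemma}\label{bothfull}
Suppose that $k\leq n^2+1$, that $A$ is $p$-full, and that $B$ is $x$-full. Then $A=\phi\bp$ and $B=\phi\bx$ for some $\phi$, and the form on $\E$ is positive definite.
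\end{lemma}
\begin{proof}
Put $\mathcal M=\{x_ip_j\}_{i,j}$. Two distinct translates of $\mathcal M$ share at most $n$ elements. By \eqref{sumset}, a space $V$ of dimension $c\geq2$ therefore satisfies
\begin{equation}\label{two}
\dim V\bx\bp\geq2n^2-n+c-2>n^2+1+c .
\end{equation}
By \eqref{budget}, $\dim C\leq1$. Lemmas \ref{rank} and \ref{full} show that
\begin{equation}\label{dimn}
\dim F\leq n^2+1\quad\text{implies}\quad A=\phi_1\bp,\ \ B=\phi_2\bx
\end{equation}
for some $\phi_1,\phi_2$. If $C=0$, then \eqref{dimn} applies with $\phi_1,\phi_2$ independent, and this contradicts \eqref{two}. So $C=\C\phi$ and $\dim F\leq n^2+2$.

Suppose that $A\neq\phi\bp$ and $B\neq\phi\bx$, and take additional leading monomials $m$ of $A$ and $m'$ of $B$. Each of the sets $\{mx_j\}_j$ and $\{m'p_j\}_j$ has at most one element in $\lm(\phi)\mathcal M$, and they have at most one element in common. Then $\dim F\geq n^2+2n-3>n^2+2$, which is false. So $A=\phi\bp$ or $B=\phi\bx$.

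For generic $z$, the space \eqref{ann} with $z'=\bar z$ is therefore spanned by $(\phi\,z\cdot p,-\phi\,\bar z\cdot x)$. Let $(e_z,e_z')\in\E_1\oplus\E_2$ represent this functional. Each of $e_z,e_z'$ depends injectively, and linearly or conjugate-linearly, on $z$. The form is nonnegative on the hyperplane $(e_z,e_z')^\perp$.

Suppose that the form is not positive definite. Then it has exactly one negative square, and $[e_z,e_z]+[e_z',e_z']\leq0$ for generic $z$, hence for all $z$. One of the two summands is a positive definite form in $z$. The other has at most one negative square, so it is nonnegative at some $z\neq0$. This is a contradiction. So the form is positive definite. Now $\dim F\leq k$ by \eqref{budget}, and \eqref{dimn} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsa}]
By Example \ref{exsa} and the two lemmas, we may assume that $k\leq n^2+1$ and that the conclusion of Lemma \ref{bothfull} holds. Then $\E=\M_n\oplus\M_n$ with \eqref{model} and some positive definite form, and $\V\cong\hat\V=\{(P,P)\}$. If $k=n^2$, then \eqref{aim} holds with $g=0$.

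Let $k=n^2+1$, and let $w$ be a unit vector in $\V^\perp$. Write $\langle\Phi(X)(P,P),w\rangle=\tr(XL(P))$ with $L$ linear. By Lemma \ref{face}, the compression of $L(xx^*)$ to $x^\perp$ is zero. By Zariski density, $L(xp^t)y\in\C x$ whenever $p\cdot y=0$, for independent vector variables $x,p$. So the operator $x\mapsto L(xp^t)y$ is scalar when $p\cdot y=0$. Its traceless part is bilinear in $(p,y)$, and hence equals $(p\cdot y)D$ for a fixed matrix $D$. It follows that $L(P)=DP+PD'$ for some $D'$. Thus there is $e\in\E$ with
\[
\langle\Phi(X)v,w\rangle=[\pi(X)\hat v,e]\qquad(v\in\V).
\]

Put $Tv=\hat v$ and $Tw=e$. Then $g(X)=\gamma(X)ww^*$, where $\gamma(X)=\langle\Phi(X)w,w\rangle-[\pi(X)e,e]$. Let $e_1\in\E$ represent the functional $(P,Q)\mapsto\tr P-\tr Q$. It is orthogonal to every $\pi(X)\hat\V$, so we may replace $e$ by $e-ce_1$ for any $c\in\C$. Put
\[
\nu(z)=\lVert\Lambda_ze_1\rVert^2,\qquad b(z)=[\Lambda_ze,\Lambda_ze_1].
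\]
The hermitian form $\nu$ is positive definite, and $\Lambda_z\hat\V=(\Lambda_ze_1)^\perp$ for generic $z$. Minimizing $\langle\Phi(zz^*)(w+v),w+v\rangle$ over $v\in\V$, and using continuity, we get
\[
\gamma(zz^*)+|b(z)|^2\geq0\qquad\text{whenever }\nu(z)=1 .
\]

The theorem of Au-Yeung and Poon \cite{AP} states that the joint numerical range of three hermitian matrices of size at least three is convex. Hence
\[
\{(b(z),\gamma(zz^*))\mid\nu(z)=1\}\subset\C\times\mathbb R
\]
is compact and convex. Let $(c,\gamma_0)$ minimize $\gamma+|b|^2$ on this set. The first-order condition at the minimum gives
\[
\gamma(zz^*)+2\re(\bar c\,b(z))-|c|^2\geq\gamma_0+|c|^2\geq0\qquad(\nu(z)=1).
\]
The left side is the new value of $\gamma(zz^*)$ after $e$ is replaced by $e-ce_1$. With this choice, \eqref{aim} holds.
\end{proof}

\section{Questions}
The arguments above use $n\geq3$ in several places.

\begin{question}
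For which $k$ is every linear isometry $\M_2\to\M_k$ a generalized CLP isometry?
\end{question}

The counterexamples at the two thresholds still have generalized CLP compressions. Example \ref{indef}, of size $n^2(n+1)/2$, has none.

\begin{question}
What is the least $k$ for which some isometry $\M_n\to\M_k$, or some unital isometry $\Her_n\to\Her_k$, has no generalized CLP compression? Does it grow like $n^3$?
\end{question}

\begin{thebibliography}{99}
\bibitem{AP} Y.-H. Au-Yeung and Y.-T. Poon, \emph{A remark on the convexity and positive definiteness concerning Hermitian matrices}, Southeast Asian Bull. Math. \textbf{3} (1979), 85--92.
\bibitem{BDN} M. Berger, T. Drescher, and T. Netzer, \emph{Classifying linear matrix inequalities via abstract operator systems}, arXiv:2301.11054.
\bibitem{BH} D. P. Blecher and D. M. Hay, \emph{Complete isometries into C$^*$-algebras}, arXiv:math/0203182.
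\bibitem{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.
\bibitem{Br} M. Bre\v sar, \emph{Centralizing mappings and derivations in prime rings}, J. Algebra \textbf{156} (1993), 385--394.
\bibitem{CLP} W.-S. Cheung, C.-K. Li, and Y.-T. Poon, \emph{Isometries between matrix algebras}, J. Aust. Math. Soc. \textbf{77} (2004), 1--16.
\bibitem{CW} C.-H. Chu and N.-C. Wong, \emph{Isometries between C$^*$-algebras}, Rev. Mat. Iberoamericana \textbf{20} (2004), 87--105.
\bibitem{E} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.
\bibitem{HK} K.-C. Ha and S.-H. Kye, \emph{Construction of exposed indecomposable positive linear maps between matrix algebras}, arXiv:1410.5545.
\bibitem{H} W. Holszty\'nski, \emph{Continuous mappings induced by isometries of spaces of continuous functions}, Studia Math. \textbf{26} (1966), 133--136.
\bibitem{K} R. V. Kadison, \emph{Isometries of operator algebras}, Ann. of Math. (2) \textbf{54} (1951), 325--338.
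\bibitem{M} M. Mori, \emph{Isometries between C$^*$-algebras with finite corank}, arXiv:2607.13367.
\bibitem{S} A. Schinzel, \emph{Polynomials with Special Regard to Reducibility}, Cambridge University Press, 2000.
\bibitem{W} S. L. Woronowicz, \emph{Nonextendible positive maps}, Comm. Math. Phys. \textbf{51} (1976), 243--282.
\end{thebibliography}

\end{document}
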